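\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\sg}{\mathfrak S}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathcal T}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Tree banners and log-concavity]{Tree banners and the failure of equivariant log-concavity for $\M_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the cohomology of the moduli space $\M_{0,n}$ of stable rational curves by means of {\em tree banners}. These are obtained by placing marked sequences on the vertices of a tree, much as Shareshian and Wachs arrange them in a line in their work on Eulerian quasisymmetric functions. The description yields the multiplicity in $H^{2k}(\M_{0,n})$ of every irreducible representation of $\sg_n$ whose diagram has $k+1$ rows of length at least three. We use this formula to disprove two conjectures of Choi, Kiem and Lee. The cohomology of $\M_{0,n}$ fails to be equivariantly log-concave for $n=440$ and for every sufficiently large $n$. For every sufficiently large $n$ there is also an irreducible representation whose multiplicities in the groups $H^{2k}(\M_{0,n})$ are not log-concave.
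\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The moduli space of stable rational curves has an obstruction to log-concavity that lies far outside the range of existing computations. For both this space and the permutohedral variety, the Frobenius characteristic of the cohomology enumerates collections of marked sequences. For the permutohedral variety the sequences are arranged in a line, and for the moduli space they are arranged on a tree. Trees have automorphisms, and certain irreducible representations detect whether these automorphisms are even or odd. This is enough to refute two conjectures of Choi, Kiem and Lee.

Part 1 contains our results on symmetric functions and the enumeration of trees. In Part 2 we apply them to the two conjectures.

\subsection{Log-concavity}
For $n\ge3$, let $\M_{0,n}$ be the moduli space of stable curves of genus zero with $n$ marked points. Keel \cite{ke} showed that its cohomology, which we take with complex coefficients, vanishes in odd degrees. The symmetric group $\sg_n$ acts by permuting the marked points. Methods for computing the resulting characters were given by Getzler \cite{ge}, by Bergstr\"om and Minabe \cite{bm}, and by Choi, Kiem and Lee \cite{ckl1,ckl2}. We also let $\sg_n$ act on $\M_{0,n+1}$, fixing the last point.

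A sequence of numbers $(a_k)$ is {\em log-concave} if $a_k^2\ge a_{k-1}a_{k+1}$ for all $k$. Aluffi, Chen and Marcolli \cite{acm} proved an asymptotic form of log-concavity for the even Betti numbers of $\M_{0,n}$. B\'erczi and Kiem \cite{bk} have since shown that the generating polynomial of these numbers has only real roots, so that they are log-concave for every $n$.

Following Gedeon, Proudfoot and Young \cite{gpy}, a sequence $(W_k)$ of representations of a finite group is called {\em equivariantly log-concave} if $W_{k-1}\otimes W_{k+1}$ embeds in $W_k\otimes W_k$ for all $k$. It is {\em strongly} equivariantly log-concave if $W_i\otimes W_l$ embeds in $W_j\otimes W_k$ whenever $i\le j\le k\le l$ and $i+l=j+k$. Write $S^\lambda$ for the irreducible representation of $\sg_n$ indexed by $\lambda\vdash n$. Choi, Kiem and Lee proposed the following two refinements of the log-concavity of the Betti numbers, and verified both for $n\le25$.

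\begin{con}[{\cite[Conjecture 1.5]{ckl2}}]\label{conA}
The sequence of representations $(H^{2k}(\M_{0,n}))_{0\le k\le n-3}$ of $\sg_n$ is strongly equivariantly log-concave.
\end{con}

\begin{con}[{\cite[Conjecture 1.6]{ckl2}}]\label{conB}
For each $\lambda\vdash n$, the multiplicities of $S^\lambda$ in $H^{2k}(\M_{0,n})$ form a log-concave sequence, and so do its multiplicities in $H^{2k}(\M_{0,n+1})$.
\end{con}

We show that each conjecture fails for all but finitely many $n$. The first fails even with the word ``strongly'' removed.

\begin{thm}\label{thA}
Write $H^i$ for $H^i(\M_{0,n})$.
\begin{enumerate}
\item For $n=440$, the sign representation has multiplicity
\[
823065\cdot5623756=4628716732140
\]
in $H^{38}\otimes H^{42}$, and multiplicity
\[
1908379^2=3641910407641
\]
in $H^{40}\otimes H^{40}$.
\item Fix $C>0$. Let $k$ be even and sufficiently large, and let $n=k(k+2)+s$ with $0\le s\le Ck$. Then $H^{2k-2}\otimes H^{2k+2}$ does not embed in $H^{2k}\otimes H^{2k}$, even after restriction to $\sg_{n-s}$.
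\end{enumerate}
Consequently, $(H^{2k}(\M_{0,n}))_k$ is equivariantly log-concave for only finitely many $n$.
\end{thm}

The second conjecture fails in a cohomological degree that does not depend on $n$.

\begin{thm}\label{thB}
Fix a sufficiently large integer $d$. Write $n=dm+s$ with $m$ even and $0\le s<2d$, and let $\lambda=(m+s,m^{d-1})$. Let $a_k$ be the multiplicity of $S^\lambda$ in $H^{2k}(\M_{0,n})$. Then for all sufficiently large $n$,
\[
a_d^2<a_{d-1}a_{d+1}.
\]
The same holds with $\M_{0,n+1}$ in place of $\M_{0,n}$.
\end{thm}

Theorems \ref{thA} and \ref{thB} are proved in Sections \ref{tensec} and \ref{multsec}. The case $\lambda=(n)$ of Conjecture \ref{conB}, which concerns the Betti numbers of the quotients by $\sg_n$, is stated separately as \cite[Conjecture 1.8]{ckl2}. We do not decide that case.

\subsection{Symmetric functions and trees}
Let $h_r$ be the complete homogeneous symmetric function, and set $H=\sum_{r\ge0}h_r$ and $[r]_t=1+t+\dots+t^{r-1}$. Shareshian and Wachs \cite{sw} proved that their Eulerian quasisymmetric functions $Q_{n,k}$ satisfy
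\begin{equation}\label{sweq}
\sum_{n,k\ge0}Q_{n,k}t^k=\frac{H}{1-\sum_{r\ge2}t[r-1]_t\,h_r}.
\end{equation}
By a formula of Procesi and Stanley (see \cite{sta}), it follows that $Q_{n,k}$ is the Frobenius characteristic of the degree $2k$ cohomology of the permutohedral variety. The proof of (\ref{sweq}) expresses $Q_{n,k}$ as the enumerator of certain words, called banners, and then cuts the banners into {\em marked sequences}, extending a construction of Stembridge \cite{ste}. A marked sequence is a weakly increasing sequence of some length $r$ together with a mark in $\{1,\dots,r-1\}$. The marks add up to $k$.

This decomposition shows that there are at most $k+1$ pieces in degree $2k$, however large $n$ may be, and that there are exactly $k+1$ only when all marks are $1$. For $\M_{0,n+1}$ we obtain a decomposition of the same kind by reading the recursion of \cite{ckl2} one monomial at a time. The constituents with $k+1$ rows then depend only on the way in which the $k+1$ pieces are arranged.

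Let $\T_r$ be the set of trees on $[r]=\{1,\dots,r\}$. Let $V_\lambda(r)$ be the Schur module of $GL_r(\C)$ indexed by $\lambda$, which is zero if $\lambda$ has more than $r$ parts. The group $\sg_r$ acts on $V_\lambda(r)$ through permutation matrices. For a finite $\sg_r$-set $Y$ and a representation $V$ of $\sg_r$, define
\begin{equation}\label{Ieq}
I(Y,V):=\dim(\C Y\otimes V)^{\sg_r}=\sum_{y\in Y/\sg_r}\dim V^{\operatorname{Stab}(y)}.
\end{equation}
Both counterexamples rest on the following formula.

\begin{thm}\label{central}
Let $n\ge3$, $k\ge0$, $r=k+1$ and $\lambda\vdash n$.
\begin{enumerate}
\item If $\lambda$ has more than $r$ parts, then $S^\lambda$ occurs in neither $H^{2k}(\M_{0,n})$ nor $H^{2k}(\M_{0,n+1})$.
\item If $\lambda_r\ge3$, then the multiplicity of $S^\lambda$ is $I(\T_r,V_\lambda(r))$ in $H^{2k}(\M_{0,n})$ and is $I(\T_r\times[r],V_\lambda(r))$ in $H^{2k}(\M_{0,n+1})$.
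\end{enumerate}
\end{thm}

Part (1) is due to Bergstr\"om and Minabe \cite{bm}. The closest antecedent of Part (2) known to us is \cite[Theorem 1.9]{ckl2}, in which trees with $k+1$ vertices and Cayley's formula give the asymptotic multiplicity of the trivial representation. Lemma \ref{asym} below extends that argument. The exact formula differs from the asymptotic one in that it sees the automorphisms of the trees.

\part{Symmetric functions and trees}

\section{Marked sequences and tree banners}\label{bansec}

We prove Theorem \ref{central} in three steps. We first find the Schur expansion of the enumerator of an arbitrary arrangement of weakly increasing sequences. We then express the cohomology of $\M_{0,n+1}$ in terms of such arrangements on rooted trees. Finally we pass to $\M_{0,n}$ by forgetting the root.

Symmetric functions are in the variables $x_1,x_2,\dots$, and $\langle f,s_\lambda\rangle$ is the coefficient of the Schur function $s_\lambda$ in $f$. In a plethysm $f[g]$ we treat $t$ as one more variable of $g$. Thus if $g$ is the weight enumerator of a set, then $h_r[g]$ enumerates the multisets of size $r$ drawn from that set.

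\subsection{Step 1: fillings}
A {\em filling} of a finite set $D$ assigns to each $v\in D$ a weakly increasing, possibly empty, sequence of positive integers. Its {\em size vector} $\alpha\in\N^D$ records the lengths of the sequences. Its weight is the product of $x_i$ over all its letters $i$.

Let $G$ be a group of permutations of $D$ and let $A\subseteq\N^D$ be $G$-stable. Define $F_{G,A}$ to be the sum of the weights of the $G$-orbits of fillings with size vector in $A$. Identify $D$ with $[d]$, and let $V_\lambda(d)_A$ be the sum of the weight spaces of $V_\lambda(d)$ with weights in $A$. The next lemma is a standard consequence of the Cauchy identity.

\begin{lemma}\label{fill}
For every partition $\lambda$,
\[
\langle F_{G,A},s_\lambda\rangle=\dim\,(V_\lambda(d)_A)^G.
\]
\end{lemma}

\begin{proof}
The fillings with letters at most $p$ index the monomial basis of
\[
\Sym(\C^d\otimes\C^p)\cong\bigoplus_\lambda V_\lambda(d)\otimes V_\lambda(p).
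\]
The group $G$ permutes this basis, and the size vector of a filling is its $GL_d$-weight. Keep the $GL_d$-weights in $A$ and take $G$-invariants. The $GL_p$-character of the result is $F_{G,A}(x_1,\dots,x_p)$ on the left, and is $\sum_\lambda\dim(V_\lambda(d)_A)^G\,s_\lambda(x_1,\dots,x_p)$ on the right. Now take $p\ge|\lambda|$.
\end{proof}

We apply the lemma first to (\ref{sweq}), for comparison with what follows.

\begin{cor}\label{perm}
If $\lambda\vdash n$ and $\lambda_{k+1}\ge2$, then $\langle Q_{n,k},s_\lambda\rangle=\dim V_\lambda(k+1)$.
\end{cor}

\begin{proof}
By (\ref{sweq}), $\sum_nQ_{n,k}$ enumerates lists consisting of one unmarked sequence followed by marked sequences whose marks add up to $k$. For each choice of marks, Lemma \ref{fill} applies with $G$ trivial. Lists with at most $k$ sequences contribute nothing. In the remaining lists all marks are $1$, and the only condition is that each marked sequence has length at least two. Every weight of $V_\lambda(k+1)$ satisfies this condition, since each of the first two columns of a semistandard tableau of shape $\lambda$ with entries in $[k+1]$ contains every letter.
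\end{proof}

\subsection{Step 2: tree banners}
Let $P_{n,k}$ and $R_{n,k}$ be the Frobenius characteristics of the representations of $\sg_n$ on $H^{2k}(\M_{0,n})$ and $H^{2k}(\M_{0,n+1})$, respectively. Set
\[
P=1+h_1+h_2+\sum_{n\ge3,\,k\ge0}P_{n,k}t^k,\qquad
R=1+h_1+\sum_{n\ge2,\,k\ge0}R_{n,k}t^k.
\]
The only geometric input that we need is the following theorem, which is the generating function form of results in \cite{ckl1}.

\begin{thm}[Choi, Kiem and Lee {\cite[Theorem 1.3]{ckl2}}]\label{ckl}
Let $T$ be the unique series with no term of degree zero in the $x_i$ such that
\begin{equation}\label{Teq}
T=h_1+\sum_{r\ge3}t[r-2]_t\,h_r[T].
\end{equation}
Then $R=H[T]$ and
\begin{equation}\label{Peq}
(1+t)P=(1+t+th_1)R-t\,s_{(1,1)}[R].
\end{equation}
\end{thm}

\begin{defn}
A {\em marked tree} $\tau$ is a rooted tree with a positive integer $b(v)$, called the mark, on each nonroot vertex $v$. Write $b(\tau)$ for the sum of the marks and $c(v)$ for the number of children of $v$. Let $A_\tau$ be the set of size vectors $\alpha$ such that
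\[
\alpha_v+c(v)\ge b(v)+2\qquad\mbox{for every nonroot vertex } v.
\]
A {\em tree banner} of shape $\tau$ is an $\Aut(\tau)$-orbit of fillings of the vertex set of $\tau$ with size vector in $A_\tau$. Here automorphisms preserve the root and the marks.
\end{defn}

Tree banners are thus the weighted rooted trees of \cite{ckl1}, with the inputs replaced by letters that are allowed to repeat.

\begin{prop}\label{banprop}
We have
\[
R=\sum_\tau t^{b(\tau)}F_{\Aut(\tau),A_\tau},
\]
where $\tau$ ranges over the isomorphism classes of marked trees.
\end{prop}

\begin{proof}
Define a {\em branch} recursively to be either a positive integer $i$, of weight $x_i$, or a multiset of $r\ge3$ branches together with a mark $b\in[r-2]$. In the second case the weight is $t^b$ times the product of the weights of the members. The enumerator of branches satisfies (\ref{Teq}), so it equals $T$. Hence $R=H[T]$ enumerates finite multisets of branches.

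Given such a multiset, create a root and place on it the integers in the multiset, in weakly increasing order. Give the root one child for each remaining member, carrying the mark of that member, and repeat the construction at each child. This is a weight-preserving bijection from multisets of branches to tree banners.
\end{proof}

For example, with marks written as subscripts, the multiset
\[
\{1,\ 3,\ \{1,2,2\}_1,\ \{4,4,5,\{1,1,3\}_1\}_2\}
\]
gives a tree banner of weight $t^4x_1^4x_2^2x_3^2x_4^2x_5$. Its root carries $13$ and has two children, carrying $122$ and $445$. The second of these has a child carrying $113$.

\begin{remark}
Differentiating (\ref{Teq}) and $R=H[T]$ with respect to the power sum $p_1$, and comparing with (\ref{sweq}), we get
\[
\frac{\partial R}{\partial p_1}=\frac{H[T]}{1-\sum_{r\ge2}t[r-1]_t\,h_r[T]}=\sum_{m,j\ge0}Q_{m,j}[T]\,t^j.
\]
So the characteristic of $\sg_n$ acting on $H^*(\M_{0,n+2})$ enumerates the banners of \cite{sw} over the alphabet of branches. This reflects the description of the permutohedral variety as a moduli space of curves with two distinguished points, due to Losev and Manin \cite{lm}.
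\end{remark}

\subsection{Step 3: forgetting the root}
Let $\varepsilon_r(\lambda)$ be the number of semistandard tableaux of shape $\lambda$ with entries in $[r]$ in which some element of $[r]$ occurs at most twice. Equivalently, it is the total dimension of those weight spaces of $V_\lambda(r)$ whose weight has a coordinate at most two.

\begin{prop}\label{approx}
Let $k\ge0$ and $r=k+1$. There is a constant $C_k$ such that for all $n\ge3$ and $\lambda\vdash n$,
\begin{align}
\label{Rap}|\langle R_{n,k},s_\lambda\rangle-I(\T_r\times[r],V_\lambda(r))|&\le C_k\,\varepsilon_r(\lambda),\\
\label{Pap}|\langle P_{n,k},s_\lambda\rangle-I(\T_r,V_\lambda(r))|&\le C_k\,\varepsilon_r(\lambda).
\end{align}
\end{prop}

\begin{proof}
Put $V=V_\lambda(r)$ and $\varepsilon=\varepsilon_r(\lambda)$. Lemma \ref{fill} has the following consequences for fillings of a set $D$.
\begin{itemize}
\item[(a)] If $|D|<r$, then $0\le\langle F_{G,A},s_\lambda\rangle\le\varepsilon$. Indeed, a tableau with entries at most $|D|$ omits the letter $r$.
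\item[(b)] If $|D|<r$, then $0\le\langle h_1F_{G,A},s_\lambda\rangle\le\varepsilon$. Indeed, $h_1F_{G,A}=F_{G,A\times\{1\}}$ enumerates fillings of $|D|+1\le r$ points, the last of which carries exactly one letter.
\item[(c)] If $|D|=r$ and $A$ contains every vector whose coordinates are all at least three, then $0\le\dim V^G-\langle F_{G,A},s_\lambda\rangle\le\varepsilon$.
\end{itemize}

There are finitely many marked trees $\tau$ with $b(\tau)=k$. Each has at most $r$ vertices, with equality exactly when all marks are $1$. In that case $\tau$ is simply a rooted tree with $r$ vertices, and (c) applies to $A_\tau$. These trees correspond to the orbits of $\sg_r$ on $\T_r\times[r]$. So (\ref{Rap}) follows from Proposition \ref{banprop}, (a), (c) and (\ref{Ieq}).

Since $s_{(1,1)}=h_1^2-h_2$, equation (\ref{Peq}) can be written as
\begin{equation}\label{Peq2}
P=R+(t-t^2+t^3-\cdots)\,(h_1R-R^2+h_2[R]).
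\end{equation}
We extract the coefficient of $t^ks_\lambda$. By (b), the terms from $h_1R$ contribute at most a constant multiple of $\varepsilon$ in absolute value.

The series $R^2$ and $h_2[R]$ enumerate ordered and unordered pairs of tree banners. When the shapes are fixed, such pairs are orbits of fillings of a forest with two components, so Lemma \ref{fill} applies to them. For unordered pairs the group includes the automorphisms that exchange the components. The forests that contribute to $t^k$ in (\ref{Peq2}) have total mark at most $k-1$, and hence have at most $r$ vertices. There are exactly $r$ vertices only if the total mark is $k-1$ and all marks are $1$. By joining the two roots, we identify these forests with trees on $r$ vertices having a distinguished edge, which is directed if the pair is ordered. This identification preserves automorphism groups.

Let $\T_r^{\bullet}$, $\T_r^{-}$ and $\T_r^{\to}$ be the sets of trees on $[r]$ with a distinguished vertex, edge and directed edge, respectively. By (a) and (c), $\langle P_{n,k},s_\lambda\rangle$ differs from
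\begin{equation}\label{otter}
I(\T_r^{\bullet},V)-I(\T_r^{\to},V)+I(\T_r^{-},V)
\end{equation}
by at most a constant multiple of $\varepsilon$.

We finish with the bijective form of Otter's dissimilarity theorem \cite{ot}. The center of a tree is a vertex or an edge. Send the center to the tree itself. Send any other edge to the same edge, directed away from the center. Send any other vertex $v$ to the edge that leaves $v$ in the direction of the center; if $v$ lies on a central edge, this is the central edge directed away from $v$. The result is an $\sg_r$-equivariant bijection
\[
\T_r^{\bullet}\uplus\T_r^{-}\longrightarrow\T_r\uplus\T_r^{\to}.
\]
Hence (\ref{otter}) equals $I(\T_r,V)$, which proves (\ref{Pap}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{central}]
If $\lambda$ has more than $r$ parts, then $V_\lambda(r)=0$ and $\varepsilon_r(\lambda)=0$. If $\lambda_r\ge3$, then each of the first three columns of a semistandard tableau with entries in $[r]$ contains every letter, so again $\varepsilon_r(\lambda)=0$. Apply Proposition \ref{approx}.
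\end{proof}

\section{Symmetries of trees}\label{treesec}

By Cayley's formula, $|\T_d|/d!=d^{d-2}/d!$, which is of order $e^dd^{-5/2}$. In this section we show that counting orbits gives much more than this, while counting only the orbits with even stabilizers gives at most a constant multiple of $e^d$. We need both statements for trees with some additional structure. We will use the inequality
\begin{equation}\label{stir}
m!\le e\sqrt m\,(m/e)^m\qquad(m\ge1).
\end{equation}

\subsection{All trees}

\begin{lemma}\label{lower}
For each $j\ge1$ there is a constant $c_j>0$ with the following property. Let $d>2j$, let $Y$ be a finite $\sg_d$-set, and let $Y^\sigma$ be the set of points of $Y$ fixed by a product $\sigma$ of $j$ disjoint transpositions. Then the number of orbits of $\sg_d$ on $\T_d\times Y$ is at least
\[
c_j\,e^d\,d^{\,j-5/2}\,|Y^\sigma|.
\]
\end{lemma}

\begin{proof}
Let $f=d-2j$. Choose a tree on the $f$ fixed points of $\sigma$. Then, for each transposition in $\sigma$, attach its two elements as leaves to a common fixed point. This produces $f^{f-2+j}$ distinct trees fixed by $\sigma$. The conjugacy class of $\sigma$ has $d!/(2^jj!f!)$ elements. By Burnside's lemma and (\ref{stir}), the number of orbits is at least
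\[
\frac{f^{f-2+j}}{2^jj!\,f!}\,|Y^\sigma|\ \ge\ \frac{e^{f-1}f^{\,j-5/2}}{2^jj!}\,|Y^\sigma|.
\]
Since $d/(2j+1)\le f\le d$, the lemma follows.
\end{proof}

\subsection{Even trees}
A {\em tree with $s$ pins} is a tree together with a function from $[s]$ to its vertex set. Isomorphisms are required to respect this function. We call a rooted tree with pins {\em even} if each of its automorphisms is an even permutation of the vertices. For example, the path with three vertices and no pins is even when rooted at an end, but not when rooted at the middle.

Up to isomorphism, let $u_{d,s}$ be the number of unrooted trees with $d$ vertices and $s$ pins, and let $v_{d,s}$ be the number of even rooted trees with $d$ vertices and $s$ pins. By (\ref{Ieq}),
\begin{equation}\label{uv}
u_{d,s}=I(\T_d\times[d]^s,\C),\qquad v_{d,s}=I(\T_d\times[d]^{s+1},\sgn).
\end{equation}

\begin{lemma}\label{upper}
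For all $d\ge1$ and $s\ge0$, we have $v_{d,s}\le e\sqrt{s+1}\;d^s e^d$.
\end{lemma}

\begin{proof}
Call the subtrees rooted at the children of the root the {\em principal} subtrees. The automorphism group of a rooted tree with pins is generated by automorphisms of principal subtrees and by exchanges of isomorphic principal subtrees without pins. An exchange of two subtrees with $i$ vertices is a product of $i$ transpositions. Thus a tree is even if and only if its principal subtrees are even and no principal subtree with no pins and an odd number of vertices is repeated.

Let $G_h(x,y)$ be the sum of $x^dy^s/s!$ over even rooted trees of height at most $h$, where $d$ counts vertices and $s$ counts pins. Then $G_0=xe^y$. Write $G_h(x,0)=\sum_ig_ix^i$, and note that $g_1=1$. The description above gives
\begin{equation}\label{Geq}
G_{h+1}(x,y)=xe^y\,e^{G_h(x,y)-G_h(x,0)}\prod_{i\ \mathrm{odd}}(1+x^i)^{g_i}\prod_{i\ \mathrm{even}}(1-x^i)^{-g_i}.
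\end{equation}
Here $xe^y$ accounts for the root and its pins. The next factor accounts for the principal subtrees that have pins, by the exponential formula. The two products account for those that have none.

Fix $y\ge0$ and put $x=e^{-1-y}$. We claim that $G_h(x,y)\le1$ for all $h$. This is clear for $h=0$. If it holds for $h$, then $\sum_{i\ge2}g_ix^i\le1-x$. For $0<z<1$ we have
\[
\log(1+z)-z\le-\frac{z^2}{2(1+z)},\qquad -\log(1-z)-z\le\frac{z^2}{2(1-z)}.
\]
Let $\Pi$ be the product over all $i$ in (\ref{Geq}). Discarding the nonpositive terms with odd $i\ge3$, we obtain
\begin{align*}
\log\Pi-G_h(x,0)&\le-\frac{x^2}{2(1+x)}+\sum_{i\ \mathrm{even}}g_ix^i\,\frac{x^i}{2(1-x^i)}\\
&\le-\frac{x^2}{2(1+x)}+(1-x)\,\frac{x^2}{2(1-x^2)}=0.
\end{align*}
Hence $G_{h+1}(x,y)\le e^{-1}e^{G_h(x,y)}\le1$, proving the claim.

All coefficients of $G_h$ are nonnegative, so the claim with $h=d$ gives $v_{d,s}\,x^dy^s/s!\le1$. For $s=0$, take $y=0$ to get $v_{d,0}\le e^d$. For $s\ge1$, take $y=s/d$ to get $v_{d,s}\le s!\,(e/s)^sd^se^d$, and apply (\ref{stir}).
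\end{proof}

We also need some exact values of $v_d:=v_{d,0}$. Set $y=0$ in (\ref{Geq}), let $h\to\infty$, and take the logarithmic derivative. We find that $v_1=1$ and
\begin{equation}\label{rec}
d\,v_{d+1}=\sum_{m=1}^{d}\Big(\sum_{i\mid m}(-1)^{m-i}\,i\,v_i\Big)v_{d+1-m}.
\end{equation}
This recurrence produces the following table.
\[
\begin{array}{|r|r||r|r||r|r|}
\hline d&v_d&d&v_d&d&v_d\\ \hline\hline
1&1&8&34&15&10470\\
2&1&9&75&16&24617\\
3&1&10&166&17&58237\\
4&2&11&370&18&138435\\
5&4&12&841&19&330563\\
6&8&13&1937&20&792745\\
7&16&14&4488&21&1908379\\ \hline
\end{array}
\]
The numbers $u_{d,0}$ count unlabeled trees. They are given by Otter's formula \cite{ot} and are tabulated in \cite{oeis}. In particular,
\begin{equation}\label{uval}
u_{20,0}=823065,\qquad u_{22,0}=5623756.
\end{equation}

\part{Log-concavity}

\section{Tensor products}\label{tensec}

A $k\times(k+2)$ rectangle has one cell fewer than a square of side $k+1$, and its sides have the opposite parity. Combined with Theorem \ref{central}, this observation gives the following exact multiplicities.

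\begin{prop}\label{signprop}
Let $k\ge4$ be even, let $N=k(k+2)$ and let $s\ge0$. Let $W_i$ be the restriction of $H^{2i}(\M_{0,N+s})$ to $\sg_N$. Then the sign representation has multiplicity $u_{k,s}\,u_{k+2,s}$ in $W_{k-1}\otimes W_{k+1}$, and multiplicity $v_{k+1,s}^2$ in $W_k\otimes W_k$.
\end{prop}

\begin{proof}
For $\lambda\vdash N$, let $m_i(\lambda)$ be the multiplicity of $S^\lambda$ in $W_i$, and put $r=i+1$. By the branching rule,
\[
m_i(\lambda)=\sum_{\nu\vdash N+s,\ \nu\supseteq\lambda}f^{\nu/\lambda}\,\langle P_{N+s,i},s_\nu\rangle,
\]
where $f^{\nu/\lambda}$ is the number of standard tableaux of shape $\nu/\lambda$. By Theorem \ref{central}(1), $m_i(\lambda)=0$ if $\lambda$ has more than $r$ parts. If $\lambda_r\ge3$, then Theorem \ref{central}(2) applies to every $\nu$ in the sum. Pieri's rule gives $\bigoplus_\nu f^{\nu/\lambda}V_\nu(r)\cong V_\lambda(r)\otimes(\C^r)^{\otimes s}$, and therefore
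\begin{equation}\label{pins}
m_i(\lambda)=I(\T_r\times[r]^s,V_\lambda(r))\qquad\mbox{if }\lambda_r\ge3.
\end{equation}

The multiplicity of the sign representation in $W_i\otimes W_j$ is
\[
\sum_{\lambda\vdash N}m_i(\lambda)\,m_j(\lambda'),
\]
where $\lambda'$ is the conjugate partition. A term can be nonzero only if $\lambda$ has at most $i+1$ rows and at most $j+1$ columns.

{\bf Case 1:} $(i,j)=(k-1,k+1)$. The only such partition of $N$ is $\lambda=((k+2)^k)$, for which $\lambda'=(k^{k+2})$. We have $V_\lambda(k)=\det^{k+2}$ and $V_{\lambda'}(k+2)=\det^k$. Since $k$ is even, both are trivial on permutation matrices. By (\ref{pins}) and (\ref{uv}), the multiplicity is $u_{k,s}u_{k+2,s}$.

{\bf Case 2:} $(i,j)=(k,k)$. With $r=k+1$ we have $N=r^2-1$. The only such partition is $\lambda=(r^{r-1},r-1)$, which is self-conjugate. We have $V_\lambda(r)=\det^r\otimes(\C^r)^*$. Since $r$ is odd, its restriction to $\sg_r$ is the tensor product of $\sgn$ with the permutation representation on $[r]$. By (\ref{pins}) and (\ref{uv}), $m_k(\lambda)=v_{k+1,s}$, and so the multiplicity is $v_{k+1,s}^2$.
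\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Part (1) is the case $k=20$, $s=0$ of Proposition \ref{signprop}, by (\ref{uval}) and the value of $v_{21}$ in the table.

For Part (2), apply Lemma \ref{lower} with $j=4$ and $Y=[d]^s$. This gives
\[
u_{d,s}\ge c_4\,e^d\,d^{3/2}(d-8)^s\qquad(d>8).
\]
Together with Lemma \ref{upper}, it follows that for $k>8$ and $0\le s\le Ck$,
\[
\frac{u_{k,s}\,u_{k+2,s}}{v_{k+1,s}^2}\ \ge\ \frac{c_4^2\,k^3}{e^2(Ck+1)}\left(\frac{k-8}{k+1}\right)^{2Ck}.
\]
The last factor tends to $e^{-18C}$ as $k\to\infty$, so the right side tends to infinity. Part (2) now follows from Proposition \ref{signprop}.

Finally, given $n$, let $k$ be the largest even integer with $k(k+2)\le n$. Then $n-k(k+2)<4k+8$, so Part (2) with $C=5$ covers all sufficiently large $n$.
\end{proof}

\begin{remark}
For the permutohedral variety with $n=k(k+2)$, the same computation with Corollary \ref{perm} in place of Theorem \ref{central} gives the multiplicities $1$ and $(k+1)^2$, and there is no obstruction. For $\M_{0,24}$, Proposition \ref{signprop} gives $2\cdot6=12$ and $4^2=16$, which is consistent with the computations in \cite{ckl2}. We do not claim that $440$ is the smallest $n$ for which Conjecture \ref{conA} fails.
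\end{remark}

\section{Multiplicities}\label{multsec}

Throughout this section $\lambda=(m+s,m^{d-1})$ and $n=dm+s$. In order to treat the two spaces together, we fix $\delta\in\{0,1\}$ and let $a_k$ be the multiplicity of $S^\lambda$ in $H^{2k}(\M_{0,n+\delta})$. Set
\[
\gamma_r:=\frac{|\T_r\times[r]^\delta|}{r!}=\frac{r^{r-2+\delta}}{r!}.
\]
The automorphisms of trees inflate $a_{d-1}$. We first show that they do not affect the leading terms of the later multiplicities.

\begin{lemma}\label{asym}
Fix $d\ge1$, $s\ge0$ and $r>d$. As $m\to\infty$,
\[
a_{r-1}\sim\gamma_r\binom{d+s-1}{s}\,m^{d(r-d)}\prod_{1\le i\le d<j\le r}\frac1{j-i}.
\]
\end{lemma}

\begin{proof}
Put $E=d(r-d)$. Since $V_\lambda(d)=\det^m\otimes\Sym^s(\C^d)$, Weyl's dimension formula gives
\begin{equation}\label{weyl}
\dim V_\lambda(r)=\binom{d+s-1}{s}\prod_{1\le i\le d<j\le r}\frac{\lambda_i+j-i}{j-i},
\end{equation}
a polynomial in $m$ of degree $E$. So it suffices to prove that
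\begin{equation}\label{goal}
a_{r-1}=\gamma_r\dim V_\lambda(r)+O(m^{E-1}).
\end{equation}

Call a weight {\em special} if it has two equal coordinates or a coordinate at most two. We claim that the special weight spaces of $V_\lambda(r)$ have total dimension $O(m^{E-1})$. Weight multiplicities are symmetric under $\sg_r$. It is therefore enough to bound the number of semistandard tableaux in which $1$ occurs at most twice, or in which $1$ and $r$ occur equally often.

There are boundedly many choices for the last $s$ entries of the first row, and we fix one. In the remaining $d\times m$ rectangle, the entries of row $i$ lie in $\{i,\dots,i+r-d\}$. For $1\le i\le d$ and $1\le l\le r-d$, let $y_{i,l}$ be the number of entries in row $i$ of the rectangle that are less than $i+l$. These $E$ integers lie between $0$ and $m$, and they determine the tableau. The rectangle contains $y_{1,1}$ copies of $1$ and $m-y_{d,r-d}$ copies of $r$. Hence each of our two conditions confines $(y_{i,l})$ to at most three affine hyperplanes. This proves the claim.

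In particular, $\varepsilon_r(\lambda)=O(m^{E-1})$. The group $\sg_r$ acts freely on the set of weights that are not special, so the sum $V'$ of their weight spaces is a free $\C\sg_r$-module. By (\ref{Ieq}),
\[
I(\T_r\times[r]^\delta,V')=\gamma_r\dim V'.
\]
Equation (\ref{goal}) follows from this, the claim and Proposition \ref{approx}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Fix $d\ge16$ and $0\le s<2d$, and put $M=\binom{d+s-1}{s}$. By Lemma \ref{asym}, as $m\to\infty$,
\[
a_d\sim\gamma_{d+1}M\,\frac{m^d}{d!},\qquad a_{d+1}\sim\gamma_{d+2}M\,\frac{m^{2d}}{d!\,(d+1)!}.
\]
By Stirling's formula, $\gamma_r$ is of order $e^rr^{\delta-5/2}$. Hence there is a constant $K$, independent of $d$ and $s$, such that
\begin{equation}\label{lim}
\lim_{m\to\infty}\frac{a_d^2}{a_{d+1}}=(d+1)\,\frac{\gamma_{d+1}^2}{\gamma_{d+2}}\,M\ \le\ K\,e^d\,d^{\,\delta-3/2}M.
\end{equation}

Now let $m\ge4$ be even. The restriction of $V_\lambda(d)=\det^m\otimes\Sym^s(\C^d)$ to $\sg_d$ is the permutation representation on the set $Z$ of multisets of size $s$ drawn from $[d]$. By Theorem \ref{central}(2), $a_{d-1}$ is the number of orbits of $\sg_d$ on $\T_d\times[d]^\delta\times Z$. In particular, it does not depend on $m$.

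A product of two disjoint transpositions has $d-4\ge d/2$ fixed points in $[d]$, and it fixes every multiset supported on them. The number of these multisets is
\[
\binom{d+s-5}{s}=M\prod_{i=1}^4\frac{d-i}{d+s-i}\ \ge\ M\Big(\frac{d-4}{3d}\Big)^4\ \ge\ \frac{M}{256}.
\]
Lemma \ref{lower}, with $j=2$ and $Y=[d]^\delta\times Z$, therefore yields
\begin{equation}\label{first}
a_{d-1}\ \ge\ \frac{c_2}{512}\,e^d\,d^{\,\delta-1/2}M.
\end{equation}

Suppose that $d>512K/c_2$. Then the right side of (\ref{first}) exceeds the right side of (\ref{lim}), so $a_d^2<a_{d-1}a_{d+1}$ for all sufficiently large even $m$. Since $s$ takes only finitely many values for a given $d$, the inequality holds for all sufficiently large $n$.
\end{proof}

\end{document}
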